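# Multi-channel spin-chain-star systems: exact reduction and a criterion for integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-chain-star systems in which each chain couples to a central register through an arbitrary family of Pauli strings, called channels. Every such system reduces, in every symmetry sector, to a star of logical registers. For inhomogeneous couplings we prove that an extensive set of two-body conserved charges can exist only if the channels are closed under double commutators, and we construct commuting charges for every closed set. Unless the channels span a Lie algebra, we also determine all the couplings that support such charges. The resulting integrable stars include an anisotropic family with any number of anticommuting channels. The $XX$ spin-chain-star model without fields on the chains is integrable on its whole Hilbert space, and it produces $W$ states of the chains from arbitrary states of fixed parity.

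## I. Introduction

In a spin star, one central system mediates all correlations among many outer ones. This makes the star a natural device for distributing entanglement [1], and much of its theory rests on integrable cases. The oldest is Gaudin's isotropic model [2]. For a central qubit, integrability is also known for $XX$ couplings [3], in a central field of any direction [4], and for a class of $XY$ couplings [5]. The $XX$ model with a central spin 1 is integrable too [6].

Classification results are available for qubits. Claeys *et al.* found the general commuting family of two-body charges of diagonal form in a nonzero field [7], and Skrypnyk classified the diagonal $so(3)$ $r$-matrices [8].

Grimaudo, de Castro, Messina and Valenti [9] replaced the outer spins by chains, coupled to a central qubit through the strings $\bigotimes\sigma^x$, $\bigotimes\sigma^y$ and $\bigotimes\sigma^z$. They mapped these systems onto ordinary spin stars and generated $W$-like states of the chains. Their solution of the $XX$ model uses chain lengths $M\equiv1 \pmod 4$ and a two-dimensional subspace of each chain. They concluded that integrability could not be claimed on the full Hilbert space.

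In this work we remove these restrictions and allow any number of arbitrary strings, with a central register of any size. Our main result is a necessary and sufficient condition on the strings for integrability in the Richardson–Gaudin sense, that is, with two-body charges. The necessity proof assumes nothing about the form of these charges or their mutual commutation. To our knowledge, no such criterion was known for multi-qubit registers.

Several ingredients are borrowed. The charges we construct are generalized Gaudin Hamiltonians of the $\mathbb Z_2$-graded and anisotropic $so(n)$ types introduced by Skrypnyk [10]. The limit that turns them into a star was used for qubits by van Tonder and Links [5]. Excluding charges by expanding a commutator in Pauli strings follows Shiraishi [11], and anticommutation graphs are a standard tool for Pauli Hamiltonians [12].

Section II introduces the models and states the criterion. Section III discusses exact dynamics and entanglement, and Sec. IV concludes. The proofs are in the appendices.

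## II. Spin-chain-star systems

### A. The general model

Take a central register, labelled $0$, and $N$ chains. Register $k$ has $M_k$ spins and carries Hermitian Pauli strings $\Pi_k^1,\dots,\Pi_k^d$. We require that whether $\Pi^a_k$ and $\Pi^b_k$ commute does not depend on $k$. The interaction is

$$\sum_{k=1}^N\sum_{a=1}^d\gamma_k^a\,\Pi_0^a\,\Pi_k^a ,\qquad \gamma_k^a\in\mathbb R. \tag{1}$$

Call a set of strings *irreducible* if the identity is the only string commuting with all of them.

**Lemma 1.** *There is an irreducible family of strings $P^a$ on $m$ logical qubits, depending only on the commutation pattern, with the following property. A unitary on register $k$ maps every $\Pi_k^a$ to $P^a\otimes D_k^a$, where $D_k^a$ is diagonal with entries $\pm1$.*

The proof is in Appendix A. In each joint eigenspace of the $D_k^a$ we absorb the signs into the couplings, merge coinciding strings and drop constants. It therefore suffices to study

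$$H=\sum_{k=1}^N h_k+H_{\rm loc},\qquad h_k=\sum_{P\in\mathcal P}\gamma_k^P\,P_0P_k . \tag{2}$$

Here $\mathcal P$ is an irreducible set of distinct non-identity strings on $m$ qubits, the *channels*. We have added a sum $H_{\rm loc}$ of terms acting on single logical registers. Strings used as labels are identified up to a phase.

### B. The $XX$, $XY$ and $XYZ$ models

The models of Ref. [9] use $\bar X_k=\bigotimes_i\sigma^x_{ki}$, $\bar Y_k=\bigotimes_i\sigma^y_{ki}$ and $\bigotimes_i\sigma^z_{ki}$. For every odd $M_k$, the operators $\bar X_k$, $\bar Y_k$ and

$$\bar Z_k=-i\bar X_k\bar Y_k=(-1)^{(M_k-1)/2}\bigotimes_i\sigma^z_{ki} \tag{3}$$

satisfy the Pauli algebra. Without fields on the chains, the Hamiltonian is thus exactly a spin-star Hamiltonian tensored with the identity. The sector-dependent signs found in Ref. [9] depend on the choice of basis and do not affect integrability.

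Any exchange term $\sigma^\alpha_{ki}\sigma^\alpha_{ki'}$ inside a chain commutes with $\bar X_k$ and $\bar Y_k$. Such terms act only on the second tensor factor and leave the logical dynamics unchanged.

For even $M_k$ the three strings commute and are conserved, so that chain only adds a static field on the central qubit. The $XX$ qubit star is integrable in a central field of any direction [4]. Hence the $XX$ spin-chain-star model without chain fields is integrable in every sector, for all chain lengths.

### C. Integrability

Join two channels by an *edge* when they anticommute. An edge $\{P,Q\}$ is *inner* if $PQ$ is proportional to a channel, and *outer* otherwise. Let $\mathcal K$ be the set of Hermitian strings $K\propto PQ$, with $\{P,Q\}$ an edge.

Throughout this subsection we assume that:

- $N\ge3$;
- the graph is connected (otherwise the interaction splits into stars on separate logical qubits);
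- the couplings are *nondegenerate*, meaning $\gamma_k^P\neq0$ and $|\gamma_k^P|\ne|\gamma_l^P|$ for $k\ne l$.

Some inhomogeneity condition is needed, because identical chains can be swapped.

We call $\mathcal P$ **closed** if $[[P,Q],R]\in\operatorname{span}\mathcal P$ for all channels $P,Q,R$. Equivalently, $PQR$ is proportional to a channel whenever $\{P,Q\}$ is an edge and the channel $R$ anticommutes with exactly one of $P,Q$.

We call the couplings **admissible** if there are real numbers $\epsilon_k$, $a_P$, $\eta_k^K$ such that

$$(\gamma_k^P)^2=\epsilon_k+a_P \quad\text{for every channel } P, \tag{4}$$

$$\gamma_k^P\gamma_k^Q=\eta_k^K\quad\text{for every edge with } PQ\propto K. \tag{5}$$

Equal channel strengths, $\gamma_k^P=g_k$, are always admissible. A *two-body charge* is an operator that commutes with $H$ and is a sum of terms acting on at most two registers each.

**Theorem 1.** *Let $\mathcal P$ be closed and the couplings admissible. Let $H_{\rm loc}$ act only on the centre and commute with every $K\in\mathcal K$. Then the $N$ linearly independent operators*

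$$\mathcal R_j=\sum_{\substack{l=1\\ l\ne j}}^N\frac{1}{\epsilon_j-\epsilon_l}\left[\sum_{P\in\mathcal P}\frac{\gamma_l^P}{\gamma_j^P}P_jP_l+\sum_{K\in\mathcal K}\frac{\eta_l^K}{\eta_j^K}K_jK_l\right]-\sum_{K\in\mathcal K}\frac{K_0K_j}{\eta_j^K} \tag{6}$$

*commute with each other and with $H$.*

**Theorem 2.** *Let $H_{\rm loc}$ be arbitrary. If $H$ has at least $3\cdot16^m$ linearly independent two-body charges, then $\mathcal P$ is closed. Moreover, one of the following holds:*

1. *all edges are inner, so that $i\mathcal P$ spans a Lie algebra;*
2. *all edges are outer and the couplings are admissible.*

The proofs are in Appendices B and C. Since the threshold $3\cdot16^m$ does not depend on $N$, the two theorems give a dichotomy.

**Corollary.** *Let $N\ge3\cdot16^m$ and $H_{\rm loc}=0$.*

*(a) For $\gamma_k^P=g_k$, there are $N$ linearly independent two-body charges if and only if $\mathcal P$ is closed.*

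*(b) If some edge is outer and the couplings are arbitrary, there are $N$ such charges if and only if $\mathcal P$ is closed and the couplings are admissible.*

*When these conditions fail, fewer than $3\cdot16^m$ such charges exist, however large $N$ is.*

The admissible couplings are very rigid (Appendix D).

**Proposition.** *Let $\mathcal P$ be closed and the couplings admissible. Then either all channels anticommute pairwise, or $|\gamma_k^P|$ is independent of $P$.*

### D. Families of models

**Anticommuting channels.** If all $d$ channels anticommute pairwise, $PQ$ anticommutes with $P$ and $Q$ and with no other channel. Hence $\mathcal P$ is closed and Eq. (5) holds automatically. The star with

$$\gamma_k^P=\pm\sqrt{\epsilon_k+a_P}$$

is therefore integrable for every $d$. For $d=2$ this recovers the $XX$ and $XY$ stars [3,5], and for $d=3$ the elliptic Gaudin couplings. For $d\neq3$ all edges are outer, so no other nondegenerate couplings give extensively many two-body charges.

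This family can be realized with interactions involving every spin of a chain. Four-spin registers carry the nine strings

$$XXXX,\ XYYZ,\ XZZY,\ YXYY,\ YYZX,\ YZXZ,\ ZXZZ,\ ZYXY,\ ZZYX .$$

These are the words of the ternary tetracode. Any two differ in exactly three places and so anticommute.

**Independent channels.** Suppose no product of distinct channels is proportional to the identity. Then all edges are outer. If the graph is not complete, it contains a path $P$–$Q$–$R$ with distinct commuting $P,R$, and closure would make $PQR$ a fourth channel, contradicting independence. Independent channels thus support extensively many two-body charges only when they all anticommute and Eq. (4) holds.

For example, the two-qubit channels $\{XI,ZI,XX,IZ\}$ fail for every nondegenerate choice of couplings and all local fields.

**Parity exchange.** Fix a string $\Theta\ne\mathbb 1$, and let $\mathcal P$ consist of all strings anticommuting with it. This set is closed, since a product of three such strings again anticommutes with $\Theta$. Every $K\in\mathcal K$ commutes with $\Theta$.

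Let $E_k$ swap the logical registers $0$ and $k$. Summing over all strings gives $\sum_A A_0A_k=2^mE_k$, and therefore $\sum_{P\in\mathcal P}P_0P_k=2^{m-1}E_k(1-\Theta_0\Theta_k)$. Theorem 1 then shows that

$$H=\omega\,\Theta_0+\sum_{k=1}^N\lambda_k\,E_k\,\frac{1-\Theta_0\Theta_k}{2} \tag{7}$$

is integrable for any $\omega$ and any nonzero $\lambda_k$ of distinct moduli. In this model a chain exchanges its state with the centre whenever their parities $\Theta$ differ.

For $m=1$, Eq. (7) is the $XX$ model with $\lambda_k=2\gamma_k$. For chains of odd length, $H$, the $\mathcal R_j$ and the operators $\sigma^z_{ki}\sigma^z_{k,i+1}$ give one commuting charge per physical spin.

## III. Exact solution for parity-exchange spin-chain-star systems

### A. $W$-like states of spin chains

In this section the $\lambda_k$ are arbitrary real numbers. Let $|\Psi\rangle$ be any state, possibly entangled, with $\Theta_0=+1$ and $\Theta_k=-1$ for all chains.

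In $E_k|\Psi\rangle$, chain $k$ is the only register of parity $+1$. These $N$ states are therefore orthonormal, and

$$H|\Psi\rangle=\omega|\Psi\rangle+\sum_k\lambda_kE_k|\Psi\rangle,\qquad HE_k|\Psi\rangle=-\omega E_k|\Psi\rangle+\lambda_k|\Psi\rangle .$$

With $\hbar=1$, $\Lambda^2=\sum_k\lambda_k^2$ and $\Omega^2=\omega^2+\Lambda^2$, it follows that

$$|\Psi(t)\rangle=\Big(\cos\Omega t-\frac{i\omega}{\Omega}\sin\Omega t\Big)|\Psi\rangle-\frac{i\sin\Omega t}{\Omega}\sum_k\lambda_kE_k|\Psi\rangle . \tag{8}$$

For $\omega=0$ and $t=\pi/2\Lambda$, only the last sum survives.

Apply this to the $XX$ model with chains of any odd lengths. Prepare the central qubit up and chain $k$ in any state $|\phi_k\rangle$ with $\bar Z_k=-1$. At that time the central qubit is down, and the chains are, up to a phase, in the state

$$\sum_k\frac{\lambda_k}{\Lambda}\,|\phi_1\rangle\cdots\bar X_k|\phi_k\rangle\cdots|\phi_N\rangle . \tag{9}$$

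This is a $W$-like state, because $|\phi_k\rangle$ and $\bar X_k|\phi_k\rangle$ are orthogonal. The protocol of Ref. [9] starts from fully polarized chains. Here half of each chain's Hilbert space is available, and only one parity per chain must be fixed.

### B. Entanglement

Suppose the chains start in a mixed state with the same parities. After the local unitaries of Sec. II B, the output is a pure logical $W$-like state times a state of the remaining degrees of freedom. Mixedness within the parity sectors therefore does not degrade the logical entanglement.

For $m\ge2$, start the centre in $|\psi\rangle$ and the chains in $|\phi_k\rangle$, with the parities above. There are two notable cases.

- If all the $|\phi_k\rangle$ coincide, the centre factorizes at $t=\pi/2\Lambda$. Its arbitrary $2^{m-1}$-dimensional state is then stored in a $W$-like superposition of the chains.
- If the $|\phi_k\rangle$ are orthonormal, which requires $N\le2^{m-1}$, the Schmidt weights between centre and chains are $\lambda_k^2/\Lambda^2$. Equal couplings give $\log_2N$ ebits, whereas a central qubit can share at most one.

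## IV. Conclusions

Spin-chain-star systems with arbitrary Pauli channels reduce exactly to stars of logical registers. Closure under double commutators decides which channel sets admit Richardson–Gaudin integrability. Outside the Lie-algebra case, Eqs. (4) and (5) give all the integrable nondegenerate couplings, and unequal channel strengths occur only for pairwise anticommuting channels.

Three questions remain open here. Theorem 2 does not exclude charges acting on three or more registers, such as those of Ref. [6]. In the Lie-algebra case we have not classified all integrable couplings. Finally, we have not derived Bethe equations for the multi-qubit families.

## Appendix A: Unitary reduction

We use the standard symplectic Gram–Schmidt procedure. The commutation pattern defines an alternating form on $\mathbb F_2^d$. Choose a symplectic basis $u_1,v_1,\dots,u_m,v_m$ of a complement of its radical.

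The corresponding products of the $\Pi_k^a$, made Hermitian by phases, obey the relations of $\sigma_i^x,\sigma_i^z$ on $m$ qubits. The register therefore factorizes into these qubits and a remainder.

Each $\Pi_k^a$ is the product of a Hermitian logical string $P^a$, fixed by the chosen basis, and a word $D_k^a$ from the radical. The $D_k^a$ are Hermitian involutions commuting with all $\Pi_k^b$. They thus act on the remainder and can be diagonalized together. The $P^a$ generate all logical strings up to phases, so they form an irreducible set. ∎

## Appendix B: Proof of Theorem 1

The argument does not use irreducibility. We may assume that all edges are outer, for the following reason. Add one qubit to each register and replace every $P$ by $P\otimes\sigma^z$. This preserves closure and admissibility and makes all edges outer. Restricting the added qubits to $\sigma^z=+1$ then returns $H$ and Eq. (6).

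Let $\mathcal A$ be the disjoint union of $\mathcal P$ and $\mathcal K$, and put $w_k^P=\gamma_k^P$, $w_k^K=\eta_k^K$. A *triangle* is a triple of pairwise anticommuting strings with $C\propto AB$.

**Triangles.** We claim that a triangle with two members in $\mathcal A$ has one of the forms

$$\{P,Q,PQ\}\qquad\text{or}\qquad\{PQ,QR,RP\},$$

where $P,Q,R$ are pairwise anticommuting channels.

If one of the two members is a channel, the first form follows from the definition of $\mathcal K$ and from closure. Otherwise the two members are $K$ and $K'\propto PQ$. Then $K$ anticommutes with exactly one of $P,Q$, say $P$. By closure $R\propto KP$ is a channel, and it anticommutes with both $P$ and $Q$. This gives the second form.

By Eqs. (4) and (5), every ordering $(A,B,C)$ of such a triangle satisfies

$$w_k^Aw_k^B/w_k^C=\ell(\epsilon_k). \tag{B1}$$

Here $\ell(\epsilon)$ is either $1$ or $\epsilon+a_P$ for some channel $P$, and it does not depend on $k$.

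**The centre as a chain.** Give register $0$ a large parameter $\epsilon_0$ and set $\gamma_0^P=\sqrt{\epsilon_0+a_P}$. If two edges have $PQ\propto P'Q'$, then

$$(\epsilon+a_P)(\epsilon+a_Q)-(\epsilon+a_{P'})(\epsilon+a_{Q'})$$

is affine in $\epsilon$ and vanishes at $\epsilon_1\ne\epsilon_2$. It thus vanishes identically, and Eqs. (5) and (B1) also hold for $k=0$.

For $j=0,\dots,N$ define

$$\tilde{\mathcal R}_j=\sum_{\substack{l=0\\ l\ne j}}^N\sum_{A\in\mathcal A}r_{jl}^A\,A_jA_l,\qquad r_{jl}^A=\frac{w_l^A}{w_j^A(\epsilon_j-\epsilon_l)} .$$

**Commutation.** All operators $A_jA_k$ on the same pair of registers commute. Hence $[\tilde{\mathcal R}_j,\tilde{\mathcal R}_k]$ contains only terms $A_jB_kC_l$, where $(A,B,C)$ is a triangle with two, and so three, members in $\mathcal A$. If $AB=\pm iC$, the coefficient of this term is

$$\pm2i\big(r_{jl}^Ar_{kl}^B-r_{jl}^Cr_{kj}^B-r_{jk}^Ar_{kl}^C\big).$$

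By Eq. (B1), the bracket equals

$$\frac{w_l^C}{w_j^Aw_k^B}\left[\frac{\ell(\epsilon_l)}{(\epsilon_l-\epsilon_j)(\epsilon_l-\epsilon_k)}+\frac{\ell(\epsilon_j)}{(\epsilon_j-\epsilon_k)(\epsilon_j-\epsilon_l)}+\frac{\ell(\epsilon_k)}{(\epsilon_k-\epsilon_j)(\epsilon_k-\epsilon_l)}\right].$$

This is proportional to the second divided difference of an affine function, so it is zero.

**The limit.** As $\epsilon_0\to\infty$,

$$r_{j0}^P\to0,\qquad r_{j0}^K\to-1/\eta_j^K,\qquad \epsilon_0^{3/2}r_{0l}^P\to\gamma_l^P,\qquad \epsilon_0^{3/2}r_{0l}^K\to0 .$$

Thus $\tilde{\mathcal R}_j\to\mathcal R_j$ for $j\geq1$ and $\epsilon_0^{3/2}\tilde{\mathcal R}_0\to\sum_kh_k$, and these limits commute.

The $\mathcal R_j$ act on the centre only through $\mathcal K$, so they commute with $H_{\rm loc}$. They are linearly independent because only $\mathcal R_j$ contains terms on the pair $(0,j)$. ∎

## Appendix C: Proof of Theorem 2

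### 1. The three-body equation

Expand a two-body charge $O$ in Pauli strings. Let $F_j$ be its part acting nontrivially on exactly the registers $0,j$, and $G_{jl}$ its part on exactly the chains $j,l$. The part of $[H,O]$ acting nontrivially on $0,j,l$ does not involve $H_{\rm loc}$, and it gives

$$[h_j+h_l,G_{jl}]+[h_l,F_j]+[h_j,F_l]=0 . \tag{C1}$$

Suppose $F_l=0$. Write, with complex coefficients,

$$F_j=\sum_{S,Y}f_S(YS)\,(YS)_0Y_j,\qquad G_{jl}=\sum_{S,Y}c_S(YS)\,Y_j(YS)_l .$$

Here $S,Y$ run over Hermitian strings, and $f_S,c_S$ vanish at $\mathbb 1$ and at $S$. The product of the three strings in any resulting term of Eq. (C1) is proportional to $S$. Different $S$ therefore decouple, and we drop this index.

Put $p^X=\gamma_j^X$ and $x^X=\gamma_l^X$, both zero if $X\notin\mathcal P$. Let $\chi(X,K)$ be $1$ if $X,K$ anticommute and $0$ otherwise. With $K=YS$, the contributions to $X_0Y_j(XK)_l$ are

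$$\begin{aligned}
&+2\chi(X,K)\,x^Xc(K)&&\text{from }[h_l,G_{jl}],\\
&-2\chi(X,KS)\,p^Xc(XK)&&\text{from }[h_j,G_{jl}],\\
&-2\chi(X,K)\,x^{XK}f(K)&&\text{from }[h_l,F_j].
\end{aligned}$$

The first minus sign comes from $(XY')\otimes(Y'S)=-Y\otimes XYS$, valid when $X,Y'$ anticommute and $Y=\pm iXY'$. The second comes from $(RK)\otimes R=-X\otimes XK$, valid when $R,K$ anticommute and $X\propto RK$ is Hermitian. We obtain, for all $X,K$,

$$\chi(X,K)\big[x^Xc(K)-x^{XK}f(K)\big]=\chi(X,KS)\,p^Xc(XK). \tag{C2}$$

Taking $X\propto PK$ gives a fact we use repeatedly:

**(N)** If $f(K)\ne0$ and a channel $P$ anticommutes with $K$, then $PK$ is a channel.

### 2. Choice of the charge

Fix any set $L$ of three chains. Require that $F_l=0$ for $l\in L$, and that $O$ has neither a scalar term nor a term on the centre alone. These are $3(4^m-1)^2+4^m<3\cdot16^m$ linear conditions, so some charge $O\neq0$ satisfies them.

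We claim that $F_j\ne0$ for some $j\notin L$. Suppose instead that all $F_j$ vanish, so that Eq. (C2) holds with $f=0$ for every pair of chains. Given $K\ne\mathbb 1$, irreducibility provides a channel $P$ anticommuting with $K$.

- If $P$ commutes with $KS$, Eq. (C2) gives $c(K)=0$.
- Otherwise it gives $x^Pc(K)=p^Pc(PK)$ and $x^Pc(PK)=p^Pc(K)$. Nondegeneracy again gives $c(K)=0$.

Thus $O=\sum_{k\geq 1}q_k$, with $q_k$ traceless and acting on chain $k$. The two-body part of $[H,O]=0$ says that $q_k$ commutes with all channels. Hence $O=0$, a contradiction.

From now on we fix such a $j$. The functions $f$ and $p$ are fixed, while $c$ and $x$ depend on $l\in L$.

### 3. The components $S\ne\mathbb 1$ vanish

Call a channel *odd* if it anticommutes with $S$. Odd channels exist by irreducibility. For an odd channel $A$ we have two rules.

(a) If $A$ commutes with $K$, then $c(K)=0$. This is Eq. (C2) for the pair $(A,AK)$.

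(b) If $A$ anticommutes with $K$, then $x^Ac(K)=x^{AK}f(K)$. By (N), $c(K)\neq0$ if and only if $f(K)\ne0$.

Suppose $c(K)\ne0$. Then $K$ anticommutes with every odd channel, and $f(K)\ne0$. Since $K\ne S$, some channel $P$ anticommutes with $KS$. This $P$ cannot be odd, so it commutes with $S$ and anticommutes with $K$. By (N), $C\propto PK$ is a channel. Equation (C2) for $(P,C)$ reads

$$x^Pc(C)-x^Kf(C)=p^Pc(K). \tag{C3}$$

We show that the left side vanishes.

- If $K$ anticommutes with $S$, then $C$ is odd, and $c(C)=0$ by (a). Also $K$ is not a channel, since otherwise it would be odd and (a) would give $c(K)=0$. So $x^K=0$.
- If $K$ commutes with $S$, take an odd channel $A$. By (N), $AK$ is also an odd channel. Since $C$ anticommutes with $K$, it anticommutes with exactly one of $A$ and $AK$. Rule (a) gives $c(C)=0$, and then (b) gives $f(C)=0$.

Equation (C3) now contradicts $c(K)\ne0$, so $c\equiv0$. For any $K\neq\mathbb 1$, choose a channel $P$ anticommuting with it. Equation (C2) gives $x^{PK}f(K)=0$, and (N) yields $f(K)=0$.

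### 4. The component $S=\mathbb 1$

By Steps 2 and 3, this component has $f\not\equiv0$. Equation (C2) becomes

$$x^Ac(B)-p^Ac(C)=x^Cf(B) \tag{C4}$$

for every ordered triangle $(A,B,C)$. For a channel $A$, put $\Delta^A=(x^A)^2-(p^A)^2$, which is nonzero.

*Outer edges.* Let $\{P,Q\}$ be outer and $K\propto PQ$. By (N), $f(P)=f(Q)=0$. Equation (C4) for $(P,K,Q)$ and $(P,Q,K)$ gives

$$c(K)=\frac{x^Px^Qf(K)}{\Delta^P},\qquad c(Q)=\frac{p^Px^Qf(K)}{\Delta^P}. \tag{C5}$$

The same holds with $P$ and $Q$ interchanged. In particular, $f(K)\ne0$ implies $\Delta^P=\Delta^Q$.

*Inner edges.* Let $A,B,C$ be channels forming a triangle, and suppose $f(A)=0$. Equation (C4) for $(C,A,B)$, $(B,A,C)$, $(C,B,A)$ and $(B,C,A)$ gives

$$c(B)=\frac{x^C}{p^C}c(A),\quad c(C)=\frac{x^B}{p^B}c(A),\quad f(B)=\frac{\Delta^Cc(A)}{p^Cx^A},\quad f(C)=\frac{\Delta^Bc(A)}{p^Bx^A}. \tag{C6}$$

Call a channel $A$ *null* if $f(A)=0$ and $c(A)=0$ for all $l\in L$. By Eqs. (C5) and (C6), every neighbour of a null channel is null. By connectedness, one null channel makes all of them null. Then $f$ vanishes on all channels and, by Eq. (C5), on all products of outer edges.

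But irreducibility and (N) show that any $K$ with $f(K)\ne0$ is the product of an edge. We would get $f\equiv0$, so no channel is null. Equation (C5) then implies

$$f(PQ)\neq0\quad\text{for every outer edge }\{P,Q\}. \tag{C7}$$

### 5. Inner and outer edges cannot coexist

Suppose both occur. By connectedness, some channel $A$ lies on an outer edge and on an inner edge $\{A,B\}$. Let $C\propto AB$.

By Eqs. (C5) and (C7), $f(A)=0$ and $c(A)=\tau x^A/\Delta^A$, where $\tau\ne0$ is independent of $l$. The last two relations in Eq. (C6) then give

$$\Delta^C=\kappa\Delta^A,\qquad \Delta^B=\kappa'\Delta^A,$$

with nonzero $\kappa,\kappa'$ independent of $l$. Inserting Eq. (C6) into Eq. (C4) for $(A,B,C)$ gives

$$\frac{x^C}{p^C}\big[(x^A)^2-\Delta^C\big]=\frac{p^Ax^Ax^B}{p^B}.$$

Square this relation and set $z=\Delta^A$:

$$\Big[1+\frac{\kappa z}{(p^C)^2}\Big]\big[(p^A)^2+(1-\kappa)z\big]^2=(p^A)^2\big[(p^A)^2+z\big]\Big[1+\frac{\kappa'z}{(p^B)^2}\Big].$$

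This equation has degree at most three in $z$. It holds at $z=0$ and at the three distinct nonzero values given by $l\in L$, so it is an identity. The cubic coefficient forces $\kappa=1$. The left side then has degree one and the right side degree two, a contradiction.

### 6. Conclusion

If all edges are inner, $\operatorname{span}\mathcal P$ is closed under commutators, and hence under double commutators.

If all edges are outer, Eq. (C7) and (N) give closure. They also give, through Eq. (C5), $\Delta^P=\Delta^Q$ on every edge. So $\Delta^P=\Delta_l$ is independent of $P$. For $l,l'\in L$ and every edge with $PQ\propto K$, we get

$$(\gamma_l^P)^2-(\gamma_{l'}^P)^2=\Delta_l-\Delta_{l'},\qquad \gamma_l^P\gamma_l^Q=\frac{c(K)\,\Delta_l}{f(K)} .$$

The first expression is independent of $P$, and the second depends on the edge only through $K$. Since $L$ was arbitrary, Eqs. (4) and (5) follow. ∎

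## Appendix D: Proof of the Proposition

Call $P$–$Q$–$R$ an *induced path* if $P$ and $R$ are distinct commuting neighbours of $Q$. By closure, $Q'\propto PQR$ is then a channel. It anticommutes with $P$ and $R$ and commutes with $Q$.

Since $PQ\propto RQ'$ and $QR\propto PQ'$, Eq. (5) gives

$$\gamma_k^P\gamma_k^Q=\gamma_k^R\gamma_k^{Q'},\qquad \gamma_k^Q\gamma_k^R=\gamma_k^P\gamma_k^{Q'} .$$

Hence $a_P=a_R$ and $a_Q=a_{Q'}$. In particular, the two ends of any induced path have the same $a$.

By irreducibility, some channel $T$ anticommutes with exactly one of $P,R$, say $P$. Since $QQ'\propto PR$, it also anticommutes with exactly one of $Q,Q'$. Call that one $Q_1$ and the other $Q_2$. Both $T$–$Q_1$–$R$ and $T$–$P$–$Q_2$ are induced paths, so

$$a_P=a_R=a_T=a_{Q_2}=a_Q .$$

Thus $a$ is constant on every induced path.

Now assume the graph is not complete. Being connected, it has an induced path through every vertex. If an edge $\{P,Q\}$ lies on an induced path, then $a_P=a_Q$. If it lies on none, $P$ and $Q$ have the same other neighbours. We may then replace $P$ by $Q$ in an induced path through $P$, and again $a_P=a_Q$.

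By connectedness $a$ is constant, and Eq. (4) gives the claim. ∎
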